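\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\newtheorem{question}[master]{Question}
\newtheorem{Def}[master]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[master]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\title[Sharp bounds in Wang's theorem]{Property (T), sharp bounds in Wang's theorem, and the width of a representation}
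\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a discrete Kazhdan group and $\sigma$ an irreducible unitary representation of finite dimension $d$. Doucha, Malicki and Valette proved that a unit vector whose coefficient function approximates one of $\sigma$ well enough, on the ball of radius $2d^2+1$, lies within $\delta$ of a copy of $\sigma$. We show that accuracy $\delta^2/(2\sqrt d)$ on a ball of radius $O(\log d)$ suffices, and we extend the result to reducible $\sigma$. The order of the radius and the exponent of $\delta$ are optimal for every irreducible $\sigma$ with $d\geq 2$. The factor $\sqrt d$ is optimal for every monomial $\sigma$, and optimal up to a factor $O(\log d)$ for every $\sigma$ with finite image. We also characterize the families of representations over which the accuracy can be chosen uniformly. In particular we answer a question of the same authors: their theorem is uniform over all finite-dimensional irreducible representations if and only if $G$ has only finitely many subgroups of finite index.
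\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group, generated by a finite symmetric set $S$ containing $e$. All representations below are unitary. The group $G$ has \emph{property (T)}, or is a \emph{Kazhdan group}, if there is $0<\kappa\leq 2$ such that $\max_{s\in S}\|\rho(s)\xi-\xi\|\geq\kappa\|\xi\|$ for every vector $\xi$ in every representation $\rho$ without non-zero invariant vectors; see \cite{BdlHV}. We assume this throughout, and put
$$A=4|S|/\kappa^2.$$
For a vector $x$ in the space $\Hil_\pi$ of a representation $\pi$, write $\phi_{\pi,x}(g)=\langle\pi(g)x,x\rangle$. For a function $f$ on $G$ and $R\in\{0,1,\dots,\infty\}$, let $\|f\|_{S^R}$ be the supremum of $|f|$ on the ball $S^R$, where $S^\infty=G$.

By a theorem of Wang \cite{Wa}, a finite-dimensional irreducible representation of $G$ cannot be weakly contained in a representation without being contained in it. Doucha, Malicki and Valette turned this into a statement about individual vectors.

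\begin{thm}[Theorem 1.3 in \cite{DMV}]\label{thm:DMV}
Let $\sigma$ be an irreducible representation of $G$ of finite dimension $d$, let $v\in\Hil_\sigma$ be a unit vector and let $0<\delta<1$. There is $\varepsilon>0$ with the following property. If $x$ is a unit vector in a representation $\pi$ and $\|\phi_{\pi,x}-\phi_{\sigma,v}\|_{S^{2d^2+1}}<\varepsilon$, then $x$ is within $\delta$ of a unit vector generating a copy of $\sigma$.
\end{thm}

Their proof gives $\varepsilon=\delta^2\kappa^2/(24d(d+1)M^2)$, where $M$ depends on $\sigma$ and comes from a compactness argument. They ask whether the result can be made uniform over all $\sigma$ (Question 2.6 in \cite{DMV}). We know of no later work improving either the radius or the accuracy.

Our main result, proved in section 2, improves both and does not need irreducibility. We denote by $\|\cdot\|_{B(G)}$ the norm of the Fourier--Stieltjes algebra, that is, of the dual of $C^*(G)$.

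\begin{thm}\label{thm:main}
Let $\sigma$ be a representation of $G$ of finite dimension $d$, let $v\in\Hil_\sigma$ be a unit vector, and let $R\geq A\log(4d)$. For every representation $\pi$ and every unit vector $x\in\Hil_\pi$,
$$\|\phi_{\pi,x}-\phi_{\sigma,v}\|_{B(G)}\leq\sqrt{8d}\;\|\phi_{\pi,x}-\phi_{\sigma,v}\|_{S^R}.$$
Moreover, if $0<\delta<1$ and
$$\|\phi_{\pi,x}-\phi_{\sigma,v}\|_{S^R}\leq\frac{\delta^2}{2\sqrt d},$$
then there is an intertwiner $T:\Hil_\sigma\to\Hil_\pi$ such that $x'=Tv$ is a unit vector and $\|x-x'\|\leq\delta$. If $\sigma$ is irreducible, then $x'$ generates a copy of $\sigma$ and $\phi_{\pi,x'}=\phi_{\sigma,v}$.
\end{thm}

The accuracy depends on $d$ and $\delta$ alone. The group enters only through the radius, which is below $2d^2+1$ for all but finitely many $d$. To discuss optimality we name the best possible accuracy, together with a geometric quantity that turns out to govern it.

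\begin{Def}\label{def:eps}
Let $\sigma$ be a finite-dimensional irreducible representation. Let $\varepsilon_R(\sigma,\delta)$ be the supremum of all $\varepsilon\geq0$ such that, for every $\pi$ and all unit vectors $v\in\Hil_\sigma$, $x\in\Hil_\pi$ with $\|\phi_{\pi,x}-\phi_{\sigma,v}\|_{S^R}<\varepsilon$, the vector $x$ is within $\delta$ of a unit vector generating a copy of $\sigma$. Put
$$w_R(\sigma)=\min_{\|u\|=\|v\|=1}\ \sup_{g\in S^R}|\langle\sigma(g)u,v\rangle|,$$
and call $w(\sigma)=w_\infty(\sigma)$ the \emph{width} of $\sigma$.
\end{Def}

Both quantities are non-decreasing in $R$, and $0<w(\sigma)\leq1$. Theorem \ref{thm:main} gives $\varepsilon_R(\sigma,\delta)\geq\delta^2/(2\sqrt d)$ for $R\geq A\log(4d)$. In section 3 we prove bounds in the opposite direction. Recall that a representation is \emph{monomial} if it is induced from a one-dimensional representation of a subgroup.

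\begin{thm}\label{thm:sharp}
Let $\sigma$ be irreducible of finite dimension $d\geq2$, and let $0<\delta\leq3/4$.
\begin{enumerate}[(i)]
\item If $|S^R|<d$, in particular if $R<\log d/\log|S|$, then $\varepsilon_R(\sigma,\delta)=0$.
\item For every finite $R$ we have $\varepsilon_R(\sigma,\delta)\leq3\delta^2\sqrt{\log(2|S^R|)/(d-1)}$.
\item If $\sigma$ is monomial, then $\varepsilon_\infty(\sigma,\delta)\leq3\delta^2/\sqrt d$.
\item If $\sigma(G)$ is finite, then $\varepsilon_\infty(\sigma,\delta)\leq C\delta^2(\log d)/\sqrt d$, where $C$ is an absolute constant.
\end{enumerate}
\end{thm}

Thus the radius in Theorem \ref{thm:main} has the right order for every $\sigma$. For representations as in (iii) or (iv), testing on the whole group instead of a logarithmic ball gains at most a constant or a logarithm. The factor $\sqrt d$ is needed even if one only wants to conclude that $\pi$ contains $\sigma$: we show this for $\SL_3(\ZZ)$ in Proposition \ref{prop:SL3}.

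Part (iv) rests on the estimate $w(\sigma)=O((\log d)/\sqrt d)$ for representations with finite image, whose proof uses the classification of finite simple groups. The closest earlier result is due to Green \cite{Gr}. He showed that, for a finite group $\Gamma\leq U(d)$ and \emph{every} unit vector $u$, there is a unit vector $v$ with $\max_{g\in\Gamma}|\langle gu,v\rangle|=O(1/\sqrt{\log d})$, and that this is optimal. We follow his reduction to primitive groups, but obtain a much smaller bound because we are free to choose $u$.

Representations with infinite image can behave differently: if $\sigma(G)$ is dense in $SU(d)$, then $w(\sigma)=1$. In section 4 we show that, on larger balls, the accuracy is controlled from both sides by the width alone.

\begin{thm}\label{thm:width}
There is an absolute constant $c>0$ such that the following holds. Let $\sigma$ be irreducible of finite dimension $d\geq2$ and of width $w$. If $0<\delta\leq3/4$ and $R\geq6Ad\log(9/w)$, then
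$$c\,\delta^2\frac{w^2}{\log(2/w)}\leq\varepsilon_R(\sigma,\delta)\leq3\delta^2w.$$
\end{thm}

Say that Theorem \ref{thm:DMV} is \emph{uniform} on a set $\Sigma$ of finite-dimensional irreducible representations if, for each $\delta$, a single $\varepsilon>0$ works for all $\sigma\in\Sigma$ and all $v$. The radius is still $2(\dim\sigma)^2+1$. We obtain the following answer to Question 2.6 in \cite{DMV}.

\begin{cor}\label{cor:uniform}
Theorem \ref{thm:DMV} is uniform on $\Sigma$ if and only if $\inf_{\sigma\in\Sigma}w(\sigma)>0$. It is uniform on the set of all finite-dimensional irreducible representations if and only if $G$ has only finitely many subgroups of finite index.
\end{cor}

\begin{remark}
When the widths are bounded below, Theorem \ref{thm:width} gives a uniform accuracy on balls of radius $O(d)$. By Theorem \ref{thm:sharp}(ii), balls of radius $o(d)$ never do so along a family of unbounded dimension.
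\end{remark}

\section{Wang's theorem on a ball of logarithmic radius}

As in \cite{DMV}, and earlier in \cite{HRV}, we apply property (T) to $\pi\otimes\overline\sigma$. Instead of building an almost invariant vector there, we first reduce to a pair of orthogonal positive definite functions, and then separate these by a random walk.

\subsection{Separating orthogonal coefficients}

Let $\mu=\frac12\delta_e+\frac1{2|S|}\sum_{s\in S}\delta_s$, and let $\mu_n$ be its $n$-th convolution power, a probability measure supported on $S^n$. Let $\rho$ be a representation and $P_\rho$ the projection onto its invariant vectors. Then $0\leq\rho(\mu)\leq1$, and for $\xi\in\ker P_\rho$,
$$\langle(1-\rho(\mu))\xi,\xi\rangle=\frac1{4|S|}\sum_{s\in S}\|\rho(s)\xi-\xi\|^2\geq\frac1A\|\xi\|^2.$$
This gives the standard approximation of the Kazhdan projection (see e.g.\ \cite{DN}):
\begin{equation}\label{eq:gap}
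0\leq\rho(\mu_n)-P_\rho\leq e^{-n/A}.
\end{equation}
For functions $f,h$ on $G$, put $\langle f,h\rangle_n=\sum_g\mu_n(g)f(g)\overline{h(g)}$.

\begin{Def}
Let $\phi=\phi_{\sigma,v}$ and $\psi=\phi_{\pi,x}$, where $\sigma$ is finite-dimensional and $v,x$ are unit vectors. Write $\psi\perp\phi$ if $\langle Tv,x\rangle=0$ for every intertwiner $T:\Hil_\sigma\to\Hil_\pi$.
\end{Def}

The next proof shows that $\psi\perp\phi$ is equivalent to $\lim_n\langle\psi,\phi\rangle_n=0$. So the relation depends only on the two functions.

\begin{lem}\label{lem:sep}
If $\psi\perp\phi$, $\dim\sigma=d$ and $n\geq A\log(4d)$, then $\|\psi-\phi\|_{S^n}\geq1/\sqrt{2d}$.
\end{lem}

\begin{proof}
Let $G$ act on the Hilbert--Schmidt operators $\Hil_\sigma\to\Hil_\pi$ by $\rho(g)T=\pi(g)T\sigma(g)^{-1}$. The invariant vectors are the intertwiners. The unit vector $\xi=\langle\cdot,v\rangle x$ satisfies $\langle T,\xi\rangle=\langle Tv,x\rangle$ and $\langle\rho(g)\xi,\xi\rangle=\psi(g)\overline{\phi(g)}$. By \eqref{eq:gap},
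$$\|P_\rho\xi\|^2\leq\langle\psi,\phi\rangle_n\leq\|P_\rho\xi\|^2+e^{-n/A}.$$
Now $\psi\perp\phi$ means that $P_\rho\xi=0$, so $\langle\psi,\phi\rangle_n\leq1/(4d)$.

Next apply the same inequalities with $(\sigma,v)$ in place of $(\pi,x)$. Then $d^{-1/2}\mathrm{Id}$ is an invariant unit vector whose inner product with $\xi$ is $d^{-1/2}$, so $\langle\phi,\phi\rangle_n\geq1/d$. Therefore
$$\|\psi-\phi\|_{S^n}^2\geq\langle\psi-\phi,\psi-\phi\rangle_n\geq\langle\phi,\phi\rangle_n-2\langle\psi,\phi\rangle_n\geq\frac1{2d}.\qedhere$$
\end{proof}

\subsection{From arbitrary coefficients to orthogonal ones}

Let $\sigma$ be finite-dimensional, and let $\sigma_1,\dots,\sigma_m$ be its pairwise inequivalent irreducible constituents, acting on $V_1,\dots,V_m$. The space of any representation $\pi$ decomposes as
$$\Hil_\pi=\Hil_0\oplus\bigoplus_{i=1}^mV_i\otimes\Kil_i,$$
where $G$ acts trivially on the $\Kil_i$ and $\Hil_0$ contains no $\sigma_i$. Write accordingly $x=x_0+\sum_{i=1}^m x_i$. The \emph{densities} of $x$ are the positive operators $b_i$ on $V_i$ defined by $\Tr(b_iz)=\langle(z\otimes1)x_i,x_i\rangle$ for $z\in\mathrm{End}(V_i)$. Thus
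$$\phi_{\pi,x}=\phi_{\pi,x_0}+\sum_{i=1}^m\Tr(b_i\sigma_i(\cdot)).$$
Every positive operator on $V_i$ of rank at most $\dim\Kil_i$ is the density of some vector of $V_i\otimes\Kil_i$.

Let $v\in\Hil_\sigma$ have densities $a_i$, and let $p_i$ be the projection onto the range of $a_i$. The $i$-th component of $v$ has the form $\sum_je_j\otimes k_j$, where $(e_j)$ is an orthonormal basis of $p_iV_i$ and the $k_j$ are linearly independent. By Schur's lemma, the vectors $Tv$, with $T:\Hil_\sigma\to\Hil_\pi$ an intertwiner, therefore form exactly the closed subspace $\bigoplus_ip_iV_i\otimes\Kil_i$. The projection $y$ of $x$ onto this subspace satisfies
\begin{equation}\label{eq:proj}
\|y\|^2=\sum_i\Tr(p_ib_i).
\end{equation}
In particular, for unit vectors, $\phi_{\pi,x}\perp\phi_{\sigma,v}$ if and only if $a_ib_i=0$ for all $i$.

The following lemma is the Jordan decomposition of $\phi_{\pi,x}-\phi_{\sigma,v}$, with a bound on the rank of the negative part. The same rank bound was used by Coles, Cerezo and Cincio \cite{CCC} to compare the trace and Hilbert--Schmidt distances of density matrices.

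\begin{lem}\label{lem:jordan}
Let $\phi=\phi_{\sigma,v}$ and $\psi=\phi_{\pi,x}$, where $\sigma$ is finite-dimensional and $v,x$ are unit vectors. There is $t\geq0$ with the following two properties.
\begin{enumerate}[(a)]
\item If $t=0$, then $\psi=\phi$. If $t>0$, then $\psi-\phi=t(\psi'-\phi')$, where $\phi'=\phi_{\sigma,v'}$ for a unit vector $v'\in\Hil_\sigma$, and $\psi'$ is a normalized positive definite function with $\psi'\perp\phi'$.
\item If $0<\delta<1$ and $t\leq\delta^2-\delta^4/4$, there is an intertwiner $T:\Hil_\sigma\to\Hil_\pi$ with $\|Tv\|=1$ and $\|x-Tv\|\leq\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $b_i-a_i=c_i^+-c_i^-$ with $c_i^\pm\geq0$ and $c_i^+c_i^-=0$. Put $t=\sum_i\Tr c_i^-$ and
$$\omega_+=\phi_{\pi,x_0}+\sum_i\Tr(c_i^+\sigma_i(\cdot)),\qquad\omega_-=\sum_i\Tr(c_i^-\sigma_i(\cdot)).$$
These functions are positive definite, and $\psi-\phi=\omega_+-\omega_-$. Evaluating at $e$ gives $\omega_+(e)=\omega_-(e)=t$. If $t=0$, both functions vanish.

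If $t>0$, set $\psi'=\omega_+/t$ and $\phi'=\omega_-/t$. The quadratic form of $b_i-a_i$ is non-negative on $\ker a_i$ and negative definite on the range of $c_i^-$. These subspaces therefore intersect trivially, and $\rk c_i^-\leq\rk a_i$. Since $\rk a_i$ is at most the multiplicity of $\sigma_i$ in $\sigma$, the operators $c_i^-/t$ are the densities of a unit vector $v'\in\Hil_\sigma$. Finally $\psi'$ is the coefficient function of a vector with densities $c_i^+/t$, so $\psi'\perp\phi'$. This proves (a).

For (b), we have by \eqref{eq:proj}
$$\|y\|^2=1+\sum_i\Tr\big(p_i(c_i^+-c_i^-)\big)\geq1-t\geq(1-\delta^2/2)^2.$$
The unit vector $y/\|y\|$ has the form $Tv$, and its squared distance to $x$ is $2-2\|y\|\leq\delta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\phi=\phi_{\sigma,v}$ and $\psi=\phi_{\pi,x}$, and take $t$ from Lemma \ref{lem:jordan}. Then
$$t\leq\sqrt{2d}\,\|\psi-\phi\|_{S^R}.$$
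This is trivial if $t=0$, and otherwise it is Lemma \ref{lem:sep} applied to $\psi'$ and $\phi'$. Normalized positive definite functions have norm $1$ in $B(G)$, so $\|\psi-\phi\|_{B(G)}\leq2t$. The first assertion follows.

If $\|\psi-\phi\|_{S^R}\leq\delta^2/(2\sqrt d)$, then $t\leq\delta^2/\sqrt2\leq\delta^2-\delta^4/4$, and Lemma \ref{lem:jordan}(b) provides $T$. If $\sigma$ is irreducible, then $T^*T$ is scalar, so $T$ is an isometry. This gives the last assertion.
\hfill$\square$

\section{Proof of Theorem \ref{thm:sharp}}

In this section $\sigma$ is irreducible of finite dimension $d\geq2$.

\subsection{The exact dependence on $\delta$}

Let $\beta_R(\sigma)$ be the infimum of $\|\psi-\phi_{\sigma,v}\|_{S^R}$ over all unit vectors $v$ and all normalized positive definite functions $\psi\perp\phi_{\sigma,v}$. We write $uv^*$ for the operator $\langle\cdot,v\rangle u$.

\begin{prop}\label{prop:exact}
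For $0<\delta\leq3/4$ and every $R\leq\infty$,
$$\varepsilon_R(\sigma,\delta)=(\delta^2-\delta^4/4)\,\beta_R(\sigma)\leq3\delta^2w_R(\sigma).$$
\end{prop}

\begin{proof}
Put $t_0=\delta^2-\delta^4/4$, and note that $t_0<1/2$. If $\|\phi_{\pi,x}-\phi_{\sigma,v}\|_{S^R}<t_0\beta_R(\sigma)$, then the number $t$ of Lemma \ref{lem:jordan} is less than $t_0$ by part (a) of that lemma. Part (b) now gives $\varepsilon_R(\sigma,\delta)\geq t_0\beta_R(\sigma)$.

Conversely, let $\psi=\phi_{\pi,z}\perp\phi_{\sigma,v}$ and $t_0<t\leq1/2$. The density $b'$ of $z$ on $\Hil_\sigma$ satisfies $b'v=0$ and $\Tr b'\leq1$. So the unit vector $x=\sqrt{1-t}\,v\oplus\sqrt t\,z$ of $\sigma\oplus\pi$ has density $b=(1-t)vv^*+tb'$, of norm $1-t$. A unit vector $x'$ generating a copy of $\sigma$ has the form $Tu$, with $T$ an intertwiner and $\|u\|=1$. By \eqref{eq:proj}, $|\langle x,x'\rangle|^2\leq\langle bu,u\rangle\leq1-t$, whence
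$$\|x-x'\|^2\geq2-2\sqrt{1-t}>\delta^2.$$
The coefficient function of $x$ is $\phi_{\sigma,v}+t(\psi-\phi_{\sigma,v})$, so $\varepsilon_R(\sigma,\delta)\leq t\|\psi-\phi_{\sigma,v}\|_{S^R}$. Letting $t\to t_0$ and taking the infimum proves the equality.

It remains to show that $\beta_R(\sigma)\leq3w$, where $w=w_R(\sigma)$. As $\beta_R(\sigma)\leq2$, we may assume $w\leq2/3$. Take $u,v$ attaining the minimum in Definition \ref{def:eps}. Then $|\langle u,v\rangle|\leq w$, and after multiplying $v$ by a scalar we may assume that $\langle u,v\rangle$ is purely imaginary. The self-adjoint operator $H=uv^*+vu^*$ has rank at most $2$, trace $0$, and $\Tr H^2=2-2|\langle u,v\rangle|^2$. Hence $H=\lambda(e_1e_1^*-e_2e_2^*)$ with $e_1,e_2$ orthonormal and $\lambda\geq\sqrt{1-w^2}\geq2/3$. We have $\phi_{\sigma,e_1}\perp\phi_{\sigma,e_2}$. Since $S^R$ is symmetric, for $g\in S^R$ we get
$$|\phi_{\sigma,e_1}(g)-\phi_{\sigma,e_2}(g)|=\lambda^{-1}|\langle\sigma(g)u,v\rangle+\langle\sigma(g)v,u\rangle|\leq2w/\lambda\leq3w.\qedhere$$
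\end{proof}

\subsection{Bounding the width}

By Proposition \ref{prop:exact}, it is enough to bound $w_R(\sigma)$ from above. We use two elementary facts, versions of which also appear in \cite{Gr}.

\begin{lem}\label{lem:random}
Given unit vectors $u_1,\dots,u_N\in\CC^d$, with $d\geq2$, there is a unit vector $v$ such that $|\langle u_j,v\rangle|^2\leq\log(2N)/(d-1)$ for all $j$.
\end{lem}

\begin{proof}
For a uniformly random unit vector $v$ and $0\leq s\leq1$, the event $|\langle u_j,v\rangle|^2>s$ has probability $(1-s)^{d-1}\leq e^{-s(d-1)}$. Apply the union bound.
\end{proof}

\begin{lem}\label{lem:induced}
If $\sigma$ is induced from a representation $\tau$ of a subgroup $H$ of index $m$, then $w(\sigma)\leq w(\tau)/\sqrt m$.
\end{lem}

\begin{proof}
We have an orthogonal decomposition $\Hil_\sigma=\bigoplus_j\sigma(g_j)\Hil_\tau$, where the $g_j$ represent $G/H$. Let $u,v\in\Hil_\tau$ attain $w(\tau)$, and put $\tilde v=m^{-1/2}\sum_j\sigma(g_j)v$. This is a unit vector, and $\langle\sigma(g_jh)u,\tilde v\rangle=m^{-1/2}\langle\tau(h)u,v\rangle$ for $h\in H$.
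\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)--(iii)]
Fix a unit vector $u$. If $|S^R|<d$, some unit vector is orthogonal to $\sigma(S^R)u$, so $w_R(\sigma)=0$. This gives (i). Part (ii) follows from Lemma \ref{lem:random} applied to $\sigma(S^R)u$. Part (iii) follows from Lemma \ref{lem:induced} with $m=d$ and $w(\tau)=1$.
\end{proof}

\subsection{Representations with finite image}

In this subsection all implied constants are absolute. An irreducible representation of a finite group is \emph{primitive} if it is not induced from a proper subgroup. We will show that such a representation always has a line with a small orbit. The use of the generalized Fitting subgroup follows Collins \cite{Co} and Green \cite{Gr}; see \cite{Je} for a recent application of primitive groups to representation growth.

Recall that $L$ is \emph{quasisimple} if it is perfect and $\overline L=L/Z(L)$ is simple.

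\begin{lem}\label{lem:quasisimple}
Let $L$ be a finite quasisimple group with a faithful irreducible representation on a space $V$ of dimension $m$. Then $\log|\Out(L)|=O(\log^2m)$, and some line in $V$ has an $L$-orbit of size at most $\exp(O(\log^2m))$.
\end{lem}

\begin{proof}
Note that $m\geq2$. The group $\Out(L)$ embeds in $\Out(\overline L)$, which has order at most $|\overline L|$ because finite simple groups are $2$-generated. The orbit of any line also has size at most $|\overline L|$. So both claims hold whenever
\begin{equation}\label{eq:small}
\log|\overline L|=O(\log^2m).
\end{equation}
This covers any fixed finite list of groups $\overline L$.

If $\overline L$ is of Lie type, of rank $r$ over $\FF_q$, then $\log|\overline L|=O(r^2\log q)$. By the bounds of Landazuri and Seitz \cite{LS}, every non-trivial complex projective representation of $\overline L$ has degree at least $q^{c_0r}$, for an absolute $c_0>0$. So \eqref{eq:small} holds.

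By the classification, we are left with $\overline L=\Alt(n)$, $n\geq8$. Then $|\Out(L)|\leq2$, and $L$ is $\Alt(n)$ or its double cover. In the double cover, consider the preimage of a product of $\lfloor n/4\rfloor$ Klein four-groups acting on disjoint sets of four points. It is a central product of quaternion groups, that is, an extraspecial group of order $2^{1+2\lfloor n/4\rfloor}$, and its center acts on $V$ non-trivially. Hence $m\geq2^{\lfloor n/4\rfloor}$, and \eqref{eq:small} holds again.

Finally let $L=\Alt(n)$, so that $m\geq n-1$. We use the standard representation theory of $\Sym(n)$ \cite{JK}. There is a Young diagram $\lambda$ such that the restriction to $\Alt(n)$ of the corresponding irreducible module $W_\lambda$ is either $V$, or the sum of $V$ and a second constituent. In the latter case, odd permutations exchange the two. Let $j(\lambda)=n-\max(\lambda_1,\lambda_1')$, where $\lambda_1$ and $\lambda_1'$ are the lengths of the first row and the first column.

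We claim that $\dim W_\lambda\geq2^{j(\lambda)/2}$ for every non-empty diagram. This is clear if $j(\lambda)=0$. Otherwise there are at least two ways to remove two boxes in succession: there are two choices for the first box if $\lambda$ is not a rectangle, and two for the second box if it is. Removing a box lowers $j$ by at most $1$. The branching rule and induction give $\dim W_\lambda\geq2\cdot2^{(j(\lambda)-2)/2}$, as claimed.

Thus $j=j(\lambda)\leq2\log_2(2m)$. By the branching rule, the restriction of $W_\lambda$ to $\Sym(n-j)$ contains the trivial or the sign representation. So $W_\lambda$ has a non-zero $\Alt(n-j)$-fixed vector. So does $V$, because $n-j\geq2$ and a transposition in $\Sym(n-j)$ normalizes $\Alt(n-j)$ and exchanges the constituents, if there are two. The orbit of this vector has size at most
$$[\Alt(n):\Alt(n-j)]\leq n^j\leq(m+1)^{2\log_2(2m)}.\qedhere$$
\end{proof}

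\begin{prop}\label{prop:orbit}
Let $\Gamma\leq U(d)$ be a finite primitive group, with $d\geq2$. Then some line in $\CC^d$ has a $\Gamma$-orbit of size at most $\exp(O(\log^2d))$.
\end{prop}

\begin{proof}
By Clifford's theorem, the restriction of $\CC^d$ to a normal subgroup of $\Gamma$ is a multiple of an irreducible representation. In particular, every abelian normal subgroup lies in the group $Z$ of scalar matrices of $\Gamma$.

Let $F$ be the Fitting subgroup of $\Gamma$. Let $L_1,\dots,L_k$ be the subnormal quasisimple subgroups (possibly $k=0$), and put $E=L_1\cdots L_k$. We use the following facts from \cite[\S31]{As}: the $L_i$ commute with one another and with $F$, and the centralizer $C_\Gamma(EF)$ is the center of $EF$. In our case this gives $C_\Gamma(EF)=Z$.

We first bound $[\Gamma:C_\Gamma(F)]$. If $F$ had nilpotency class $l\geq3$, the $(l-1)$-th term of its lower central series would be abelian, normal in $\Gamma$ and non-central. So $[F,F]\leq Z(F)=Z$. Every $g\in F\setminus Z$ is therefore conjugate to $zg$ for some scalar $z\neq1$, and has trace $0$. It follows that representatives of $F/Z$ are orthogonal in $M_d(\CC)$, so $[F:Z]\leq d^2$. Hence $F$ is generated by $Z$ and at most $2\log_2d$ further elements. A coset of $Z$ contains at most $d$ matrices of a given determinant, so an element of $F$ has at most $d^3$ conjugates in $\Gamma$. Thus
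$$[\Gamma:C_\Gamma(F)]\leq d^{\,6\log_2d}.$$

As a representation of $L_1\times\dots\times L_k$, the space $\CC^d$ is a multiple of $V_1\otimes\dots\otimes V_k$, where $V_i$ is a faithful irreducible representation of $L_i$, of dimension $m_i\geq2$. Since $\prod_im_i\leq d$, we have $k\leq\log_2d$ and $\sum_i\log^2m_i\leq\log^2d$. An element of $C_\Gamma(F)$ which normalizes every $L_i$ and induces an inner automorphism on each lies in $E\,C_\Gamma(EF)=EZ$. By Lemma \ref{lem:quasisimple},
$$[\Gamma:EZ]\leq d^{\,6\log_2d}\;k!\,\prod_i|\Out(L_i)|\leq\exp(O(\log^2d)).$$
Let $\ell_i\subset V_i$ be the lines given by that lemma. The line $\ell_1\otimes\dots\otimes\ell_k$, placed in one copy of $V_1\otimes\dots\otimes V_k$, has an $EZ$-orbit of size at most $\exp(O(\log^2d))$. (If $k=0$, take any line.) Its $\Gamma$-orbit is at most $[\Gamma:EZ]$ times larger.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iv)]
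As a representation of the finite group $\sigma(G)$, $\sigma$ is induced from a primitive representation $\tau$ of a subgroup. If $\dim\tau=d'$, this subgroup has index $d/d'$. If $d'=1$, then $w(\tau)=1$. If $d'\geq2$, apply Lemma \ref{lem:random} to unit vectors spanning the lines of the orbit from Proposition \ref{prop:orbit}. This gives $w(\tau)=O((\log d')/\sqrt{d'})$. In both cases Lemma \ref{lem:induced} yields
\begin{equation}\label{eq:finite}
w(\sigma)=O\Big(\frac{\log d}{\sqrt d}\Big),
\end{equation}
and Proposition \ref{prop:exact} completes the proof.
\end{proof}

\subsection{Inequivalent representations with close coefficients}

The vectors behind the preceding upper bounds live in $\sigma\oplus\sigma$. We now show that, at the same scale $1/\sqrt d$, the representation $\pi$ may fail to contain $\sigma$ at all.

\begin{prop}\label{prop:SL3}
Let $p\geq11$ be a prime with $p\equiv2\pmod3$, and put $d=p^2+p+1$. The Kazhdan group $\SL_3(\ZZ)$ has inequivalent irreducible representations $\sigma,\pi$ of dimension $d$, with unit vectors $v,x$, such that
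$$\sup_{g\in\SL_3(\ZZ)}|\phi_{\pi,x}(g)-\phi_{\sigma,v}(g)|\leq\frac6p\leq\frac7{\sqrt d}.$$
\end{prop}

\begin{proof}
We work in the quotient $\SL_3(\FF_p)$. For a non-trivial character $\theta$ of $\FF_p^\times$, let $\sigma_\theta$ be the natural representation on functions $\xi$ on $\FF_p^3\setminus\{0\}$ satisfying $\xi(tz)=\theta(t)\xi(z)$, with $\|\xi\|^2=\sum_{[z]\in\PP^2(\FF_p)}|\xi(z)|^2$. It has dimension $d$.

An intertwiner from $\sigma_\theta$ to $\sigma_{\theta'}$ is given by an invariant kernel $k$ with $k(sz,tz')=\theta'(s)\overline{\theta(t)}k(z,z')$. The group is transitive on linearly independent pairs, so $k$ is constant on them, and this constant is $0$ because $\theta\neq1$. Likewise $k(z,z)$ is constant, and is $0$ unless $\theta=\theta'$. So the $\sigma_\theta$ are irreducible and pairwise inequivalent.

A non-degenerate ternary quadratic form has $p+1$ zeros in $\PP^2(\FF_p)$. A non-zero degenerate one has $1$, $p+1$ or $2p+1$ zeros. Fix a non-degenerate form $Q$. For a character $\chi$ with $\chi^2\neq1$, extended by $\chi(0)=0$, the function $p^{-1}\chi\circ Q$ is then a unit vector of $\sigma_{\chi^2}$. Let $\phi_\chi$ be its coefficient function.

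Fix $g$ and put $Q'=Q\circ g^{-1}$. If $Q'=aQ$ for a scalar $a$, comparing determinants gives $a^3=1$, so $a=1$. In this case $\phi_\chi(g)=1$ for every $\chi$. Otherwise, let $N_t$ be the number of projective zeros of the non-zero form $Q'-tQ$, and $N$ the number of common projective zeros of $Q$ and $Q'$. Since $\sum_{t\neq0}\chi(t)=0$,
$$\phi_\chi(g)=\frac1{p^2}\sum_{t\neq0}\chi(t)(N_t-N)=\frac1{p^2}\sum_{t\neq0}\chi(t)(N_t-p-1).$$
The cubic polynomial $\det(Q'-tQ)$ has at most three roots. So the last sum has at most three non-zero terms, each of modulus at most $p$, and $|\phi_\chi(g)|\leq3/p$.

Since $(p-1)/2\geq3$, there are two characters with distinct non-trivial squares. The two corresponding coefficient functions differ by at most $6/p$ everywhere.
\end{proof}

\section{Proof of Theorem \ref{thm:width}}

Again $\sigma$ is irreducible of finite dimension $d\geq2$. The upper bound is contained in Proposition \ref{prop:exact}. For the lower bound we start, as in \cite{DMV}, from elements $f_u$ of the group ring with $\sigma(f_u)v=u$. The map $u\mapsto\pi(f_u)x$ is not linear, and linearizing it on a basis would cost a power of $d$. We avoid this loss by a device from the theory of Sidon sets, which we take from Pisier \cite[\S1]{Pi}. It combines the Mehler operators with a lemma of M\'ela \cite{Me}, of which we need the following variant.

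\begin{lem}\label{lem:mela}
For every integer $N\geq1$ there is a real measure $\nu$ on $[-\frac12,\frac12]$, of total variation at most $2N$, such that $\int s\,d\nu(s)=1$ and $|\int s^k\,d\nu(s)|\leq N2^{-N}$ for every integer $k\geq0$ other than $1$.
\end{lem}

\begin{proof}
By Bernstein's inequality, $|P'(0)|\leq2N\max_{|s|\leq1/2}|P(s)|$ for real polynomials $P$ of degree at most $N$. The Hahn--Banach theorem gives a measure $\nu$ of total variation at most $2N$ with $\int P\,d\nu=P'(0)$ for these polynomials. For $k>N$ we have $|\int s^k\,d\nu|\leq2N2^{-k}\leq N2^{-N}$.
\end{proof}

\begin{prop}\label{prop:free}
There is an absolute constant $c_1>0$ with the following property. Let $r$ be finite, suppose that $w=w_r(\sigma)>0$, and let $n\geq A\log(8/w^2)$ be an integer. Then
$$\beta_{2r+n}(\sigma)\geq c_1\frac{w^2}{\log(2/w)}.$$
\end{prop}

\begin{proof}
Let $\phi=\phi_{\sigma,v}$ and $\psi=\phi_{\pi,x}$ with $\psi\perp\phi$. We may take $\Hil_\pi$ separable. Let $N$ be the least positive integer with $N2^{-N}\leq w^2/8$, so that $N=O(\log(2/w))$.

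\emph{Step 1: lifting vectors to the group ring.} By the definition of $w$ and the separation theorem, the absolutely convex hull of $\sigma(S^r)v$ contains the closed ball of radius $w$. So for each $u\in\Hil_\sigma$ there is $f_u\in\ell^1(S^r)$ with
$$\sigma(f_u)v=u,\qquad\|f_u\|_1\leq\|u\|/w.$$
The pairs $(u,f_u)$ satisfying these conditions form a closed set with compact sections, so we can choose $u\mapsto f_u$ to be Borel. Replacing $f_u$ by $\frac14\sum_{j=0}^3i^{-j}f_{i^ju}$, we may also assume $f_{iu}=if_u$.

Let $\gamma$ be the unitarily invariant Gaussian measure on $\Hil_\sigma$ with $\int\|u\|^2d\gamma(u)=1$, and put $\Phi(u)=\pi(f_u)x$. Both $f\in L^2(\gamma;\ell^1(S^r))$ and $\Phi\in L^2(\gamma;\Hil_\pi)$ have norm at most $1/w$.

\emph{Step 2: making the lift almost linear.} For $|s|\leq1$, the Mehler operator is
$$(M_s\Psi)(u)=\int\Psi\big(su+\sqrt{1-s^2}\,u'\big)\,d\gamma(u').$$
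By Jensen's inequality it is a contraction on $L^2(\gamma;X)$, for every Banach space $X$. When $X$ is a Hilbert space, $M_s=\sum_{k\geq0}s^k\Pi_k$, where $\Pi_k$ is the orthogonal projection onto the $X$-valued Hermite polynomials of degree $k$. The range of $\Pi_1$ consists of the real-linear maps.

Put $M=\int M_s\,d\nu(s)$, with $\nu$ from Lemma \ref{lem:mela}. Then $M$ fixes linear maps, has norm at most $2N$ on $L^2(\gamma;\ell^1(S^r))$, and satisfies $\|M-\Pi_1\|\leq w^2/8$ on $L^2(\gamma;\Hil_\pi)$. Write $\tilde f=Mf$. Since $M$ commutes with linear maps applied to the values, for almost every $u$ we have
$$\sigma(\tilde f_u)v=u,\qquad\pi(\tilde f_u)x=(M\Phi)(u).$$
Moreover $\Pi_1\Phi$ is complex-linear, because $\Phi(iu)=i\Phi(u)$ and $\Pi_1$ commutes with rotations of the variable.

\emph{Step 3: making it almost equivariant.} Let $\rho$ be the representation of $G$ on $L^2(\gamma;\Hil_\pi)$ given by $(\rho(g)\Psi)(u)=\pi(g)\Psi(\sigma(g)^{-1}u)$. The complex-linear maps form a closed $\rho$-invariant subspace. So $T=P_\rho\Pi_1\Phi$ is an intertwiner from $\sigma$ to $\pi$. Define
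$$h_u=\sum_g\mu_n(g)\,\delta_g*\tilde f_{\sigma(g)^{-1}u}\in\ell^1(S^{r+n}).$$
For almost every $u$ we have $\sigma(h_u)v=u$ and $\pi(h_u)x=(\rho(\mu_n)M\Phi)(u)$. By the invariance of $\gamma$,
\begin{equation}\label{eq:h1}
\Big(\int\|h_u\|_1^2\,d\gamma(u)\Big)^{1/2}\leq\frac{2N}w.
\end{equation}
Since $\rho(\mu_n)M\Phi-T=\rho(\mu_n)(M-\Pi_1)\Phi+(\rho(\mu_n)-P_\rho)\Pi_1\Phi$, inequality \eqref{eq:gap} gives
\begin{equation}\label{eq:h2}
\Big(\int\|\pi(h_u)x-Tu\|^2\,d\gamma(u)\Big)^{1/2}\leq\Big(\frac{w^2}8+e^{-n/A}\Big)\frac1w\leq\frac w4.
\end{equation}

\emph{Step 4: using orthogonality.} We have $\langle Tv,x\rangle=0$, so $\|T^*x-v\|\geq1$. For $g\in S^r$ and almost every $u$,
\begin{align*}
\langle\sigma(g)u,T^*x-v\rangle&=\langle\pi(g)Tu,x\rangle-\langle\sigma(g)u,v\rangle\\
&=\sum_{k\in G}h_u(k)(\psi-\phi)(gk)+\big\langle\pi(g)(Tu-\pi(h_u)x),x\big\rangle.
\end{align*}
Take the maximum of the modulus over $g\in S^r$. By the definition of $w$,
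$$w\|u\|\leq\|h_u\|_1\,\|\psi-\phi\|_{S^{2r+n}}+\|Tu-\pi(h_u)x\|.$$
Taking norms in $L^2(\gamma)$ and using \eqref{eq:h1} and \eqref{eq:h2}, we obtain
$$w\leq\frac{2N}w\|\psi-\phi\|_{S^{2r+n}}+\frac w4.$$
Thus $\|\psi-\phi\|_{S^{2r+n}}\geq3w^2/(8N)$, as required.
\end{proof}

It remains to see how quickly $w_r(\sigma)$ approaches the width.

\begin{lem}\label{lem:net}
Let $w=w(\sigma)$. If $r>2Ad\log(9/w)$ is an integer, then $w_r(\sigma)\geq w/2$.
\end{lem}

\begin{proof}
Fix a unit vector $u$. Let $K$ be the closure of $\sigma(G)$, and equip $X=Ku$ with its $K$-invariant probability measure. The only $G$-invariant vectors of the representation $\rho$ on $L^2(X)$ are the constants. All open balls of radius $w/4$ in $X$ have the same measure $a$. By the usual volume estimate in $\mathbb{R}^{2d}$, at most $(1+8/w)^{2d}$ of them cover $X$. Hence $a\geq(w/9)^{2d}>e^{-r/A}$.

Let $y\in X$, and let $B,B'$ be the balls of radius $w/4$ around $u$ and $y$. By \eqref{eq:gap},
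$$\langle\rho(\mu_r)1_B,1_{B'}\rangle\geq a^2-ae^{-r/A}>0.$$
So $\sigma(g)B$ meets $B'$ for some $g\in S^r$, and $\|\sigma(g)u-y\|<w/2$. For every unit vector $v$ we conclude that
$$\max_{g\in S^r}|\langle\sigma(g)u,v\rangle|\geq\max_{y\in X}|\langle y,v\rangle|-w/2\geq w/2.\qedhere$$
\end{proof}

To prove the lower bound in Theorem \ref{thm:width}, take $r=\lfloor2Ad\log(9/w)\rfloor+1$ and $n=\lceil A\log(32/w^2)\rceil$. Since $A\geq1$ and $d\geq2$,
$$2r+n\leq(4d+2)A\log(9/w)+3\leq6Ad\log(9/w)\leq R.$$
By Lemma \ref{lem:net} we have $w_r(\sigma)\geq w/2$, so Proposition \ref{prop:free} applies. The function $s\mapsto s^2/\log(2/s)$ is increasing on $(0,1]$, so
$$\beta_R(\sigma)\geq c_1\frac{w^2}{4\log(4/w)}\geq\frac{c_1}8\cdot\frac{w^2}{\log(2/w)}.$$
Finally $\varepsilon_R(\sigma,\delta)\geq\frac34\delta^2\beta_R(\sigma)$ by Proposition \ref{prop:exact}.
\hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
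One-dimensional representations have width $1$. So if Theorem \ref{thm:DMV} is uniform on $\Sigma$, Proposition \ref{prop:exact} with $\delta=1/2$ shows that the widths are bounded below.

Conversely, suppose that $w(\sigma)\geq w_0>0$ on $\Sigma$. It suffices to treat $\delta\leq3/4$. Choose $d_0\geq2$ such that $2d^2+1\geq6Ad\log(9/w_0)$ for $d\geq d_0$. Theorem \ref{thm:width} gives a common accuracy for the members of $\Sigma$ of dimension at least $d_0$. A Kazhdan group has finitely many classes of irreducible representations in each finite dimension (Theorem 2.6 in \cite{Wa}), so only finitely many classes remain. For each of them, the accuracy from \cite{DMV} recalled in the introduction is positive and independent of $v$. This proves the first assertion.

Suppose that $G$ has infinitely many subgroups of finite index. Then it has infinitely many classes of irreducible representations with finite image. Indeed, otherwise the intersection of their kernels would have finite index and would lie in every subgroup of finite index. The dimensions of these representations are unbounded, by the result of Wang just quoted. So by \eqref{eq:finite} their widths are not bounded below. (For this qualitative conclusion, Green's theorem \cite{Gr} could be used in place of \eqref{eq:finite}.)

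Suppose instead that $G$ has finitely many subgroups of finite index, and let $G_0$ be their intersection. Finitely generated linear groups are residually finite, by Malcev's theorem. So every finite-dimensional representation factors through the finite group $G/G_0$. There are then finitely many irreducible classes, each of positive width.
\end{proof}

\begin{question}
For representations with finite image, Theorem \ref{thm:main}, Proposition \ref{prop:exact} and \eqref{eq:finite} show that $\varepsilon_\infty(\sigma,\delta)$ and $\delta^2w(\sigma)$ agree up to a factor $O(\log d)$. In general there is a gap between the two sides of Theorem \ref{thm:width}. Is $\varepsilon_\infty(\sigma,\delta)$ always at least a constant multiple of $\delta^2w(\sigma)$?
\end{question}

\begin{thebibliography}{BdlHV}

\bibitem[As]{As} M. Aschbacher, \emph{Finite group theory}, second edition, Cambridge University Press, 2000.

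\bibitem[BdlHV]{BdlHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[CCC]{CCC} P. J. Coles, M. Cerezo and L. Cincio, \emph{Strong bound between trace distance and Hilbert--Schmidt distance for low-rank states}, Phys. Rev. A 100 (2019), 022103; arXiv:1903.11738.

\bibitem[Co]{Co} M. J. Collins, \emph{Bounds for finite primitive complex linear groups}, J. Algebra 319 (2008), 759--776.

\bibitem[DMV]{DMV} M. Doucha, M. Malicki and A. Valette, \emph{Property (T), finite-dimensional representations, and generic representations}, J. Group Theory 22 (2019), 1--13; numbering as in arXiv:1711.04584.

\bibitem[DN]{DN} C. Dru\c{t}u and P. W. Nowak, \emph{Kazhdan projections, random walks and ergodic theorems}, J. Reine Angew. Math. 754 (2019), 49--86; arXiv:1501.03473.

\bibitem[Gr]{Gr} B. Green, \emph{On the width of transitive sets: bounds on matrix coefficients of finite groups}, Duke Math. J. 169 (2020), 551--578; corrected version at arXiv:1802.01904.

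\bibitem[HRV]{HRV} P. de la Harpe, A. G. Robertson and A. Valette, \emph{On the spectrum of the sum of generators for a finitely generated group}, Israel J. Math. 81 (1993), 65--96.

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[Je]{Je} U. Jezernik, \emph{Representation and abelianization growth, particularly along expanding sequences}, arXiv:2610.37399.

\bibitem[LS]{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974), 418--443.

\bibitem[Me]{Me} J.-F. M\'ela, \emph{Mesures $\varepsilon$-idempotentes de norme born\'ee}, Studia Math. 72 (1982), 131--149.

\bibitem[Pi]{Pi} G. Pisier, \emph{On uniformly bounded orthonormal Sidon systems}, Math. Res. Lett. 24 (2017), 893--932; arXiv:1602.02430.

\bibitem[Wa]{Wa} P. S. Wang, \emph{On isolated points in the dual spaces of locally compact groups}, Math. Ann. 218 (1975), 19--34.

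\end{thebibliography}

\end{document}
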